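# A short proof of the small-diffusion limit of the principal eigenvalue with gradient drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peng, Zhang and Zhou found the limit, as $D\to0$, of the principal eigenvalue of $-D\Delta-2\alpha\nabla m\cdot\nabla+V$ under Robin and Dirichlet conditions, extending the Neumann theorem of Chen and Lou. We give a short, self-contained proof under weaker hypotheses. Both bounds are read off from one integration-by-parts identity and one Taylor expansion. No eigenfunction is estimated and no Gaussian integral is computed. We also give a short proof of the large-diffusion limit.

## 1. Introduction

### The results

Let $\Omega\subset\mathbb R^N$ be a bounded smooth domain with outer unit normal $n$. Let $f\in C^2(\bar\Omega)$, $V\in C(\bar\Omega)$ and $\beta\in C(\partial\Omega)$, with no sign conditions. For $h>0$, let $\lambda(h)$ be the principal eigenvalue of

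$$
-h\Delta\phi-2\nabla f\cdot\nabla\phi+V\phi=\lambda\phi\ \text{ in }\Omega,\qquad \partial_n\phi+\beta\phi=0\ \text{ on }\partial\Omega .
$$

Let $\lambda^{\rm Dir}(h)$ be the principal eigenvalue with the boundary condition $\phi=0$ instead. Our $h,f,\beta$ are the $D,\alpha m,k\beta$ of Peng, Zhang and Zhou [PZZ].

After the substitution $w=e^{f/h}\phi$, the Rayleigh principle reads

$$
\lambda(h)=\min_{0\ne w\in H^1(\Omega)}\frac{Q_h(w)}{\|w\|^2},\qquad
Q_h(w)=\int_\Omega\Big(\frac1h|h\nabla w-w\nabla f|^2+Vw^2\Big)+h\int_{\partial\Omega}\beta w^2,
$$

where $\|\cdot\|$ is the $L^2$ norm. For $\lambda^{\rm Dir}(h)$ the minimum is over $H^1_0(\Omega)$.

Put $\Sigma=\Sigma_1\cup\Sigma_2\cup\Sigma_3$, where

$$
\Sigma_1=\{p\in\Omega:\nabla f=0\},\quad
\Sigma_2=\{p\in\partial\Omega:\nabla f=0\},\quad
\Sigma_3=\{p\in\partial\Omega:|\nabla f|=\partial_nf>0\}.
$$

The set $\Sigma$ is compact. It is nonempty because it contains the maximum points of $f$.

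On $\Sigma_1\cup\Sigma_2$, let $\kappa_1,\dots,\kappa_N$ be the eigenvalues of the Hessian $\nabla^2f$. If $p\in\Sigma_2$ and $n(p)$ is an eigenvector, its eigenvalue is labelled $\kappa_N$. A point of $\Sigma_3$ is a critical point of $f|_{\partial\Omega}$. There we let $\kappa_1,\dots,\kappa_{N-1}$ be the eigenvalues of the Hessian of $f|_{\partial\Omega}$, and set $\kappa_N=0$. With $\kappa^+=(|\kappa|+\kappa)/2$, define

$$
\Lambda(p)=V(p)+2\sum_{i=1}^N\kappa_i^+(p)+2\beta(p)|\nabla f(p)|,\qquad p\in\Sigma .
$$

The last term is read as $0$ on $\Sigma_1\cup\Sigma_2$.

**Theorem 1 (Robin and Neumann).** *Suppose that at each $p\in\Sigma_2$ the normal $n(p)$ is an eigenvector of $\nabla^2f(p)$, and that $\det\nabla^2f(p)\neq0$ if $\kappa_N(p)>0$. Then*

$$\lim_{h\to0}\lambda(h)=\min_\Sigma\Lambda .$$

**Theorem 2 (Dirichlet).** *Suppose that at each $p\in\Sigma_2$ the kernel of $\nabla^2f(p)$ contains a vector not tangent to $\partial\Omega$. Then, with $\min\emptyset=+\infty$,*

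$$\lim_{h\to0}\lambda^{\rm Dir}(h)=\min_{\Sigma_1\cup\Sigma_2}\Lambda .$$

Nothing is assumed on $\Sigma_1$ or $\Sigma_3$. These sets may be infinite and their points degenerate.

### Earlier work

The Dirichlet problem was studied by Friedman [Fr] and by Devinatz, Ellis and Friedman [DEF]. Assuming nondegeneracy at *every* point of $\Sigma_2$, Theorem 1 is due to Chen and Lou [CL] for $\beta=0$, and is [PZZ, Theorem 1.4] for general $\beta$. Assuming $(\nabla^2f)\,n=0$ on $\Sigma_2$, Theorem 2 is [PZZ, Theorem 1.3]. All references to [PZZ] are to its arXiv version.

The other proofs I know of concern different settings.

- Helffer and Nier [HN] and Koldan, Prokhorenkov and Shubin [KPS] treat Witten Laplacians of smooth Morse functions with no critical points on the boundary.
- Piatnitski, Rybalko and Rybalko [PRR] treat non-gradient Neumann problems by viscosity methods, when the Aubry set consists of finitely many points or cycles.
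- Liu, Lou, Peng and Zhou [LLPZ] treat one-dimensional time-periodic Neumann problems by sub- and supersolutions.
- Xu and Zhang [XZ] carry the method of [CL, PZZ] over to smooth Morse functions on closed manifolds.

The argument of [CL, PZZ] is the only one I know for the full statement.

### What is new

The main contribution is the proof. For the Robin theorem, the two arguments compare as follows.

| Step | In [PZZ], building on [CL] | Here |
|---|---|---|
| Upper bound | Three test functions, with asymptotic evaluation of Gaussian integrals (on two scales at $\Sigma_3$) | One test function and a sign check |
| Away from $\Sigma$ | Concentration estimates for the eigenfunction | A constant vector field |
| Lower bound at $\Sigma_2$ | A change of variables adapted to $f$, imported from [CL] | The upper-bound computation with $\varepsilon$ replaced by $-\varepsilon$ |
| Robin term | Estimated separately in each case | Absorbed by a constant vector |
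| Gluing | A covering with two radii and bounded overlap | Any finite subcover |

The proof also gives the weaker hypotheses on $\Sigma_2$ stated above. For $N=1$, the hypothesis of Theorem 1 is automatic.

In addition, the proof uses only the stated regularity. The estimates written in [PZZ, Lemmas 2.3 and 2.6] involve third derivatives of $f$ and first derivatives of $\beta$. Zhang [Z] has shown that for $f\in C^{1,1}$ the limit need not exist.

Several ingredients are borrowed. Bounding an eigenvalue with an auxiliary vector field is the classical method of Picone, Hersch [He] and Protter [Pr]. The gluing uses the IMS formula [Si]. Case 2 in Section 3.2 is the completed square of [CL, PZZ], written as a vector field. Our test function is a variant of their Gaussians, and the inward translation in Section 4 comes from [PZZ].

## 2. Two lemmas

"Near $p$" always means in a neighbourhood of $p$ relative to $\bar\Omega$. We say that $w$ is *supported in* an open ball $U$ if it vanishes outside a compact subset of $U$. Such a $w$ need not vanish on $\partial\Omega$.

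**Lemma 1.** *Let $U$ be a ball, $X$ a $C^1$ vector field on $\bar\Omega\cap U$, and $B\in\mathbb R^N$ a constant vector. Put*

$$
G=X\cdot(\nabla f-X),\qquad W=V+2\operatorname{div}X+2B\cdot(\nabla f-2X).
$$

*Then, for every $w\in H^1(\Omega)$ supported in $U$,*

$$
\begin{aligned}
Q_h(w)={}&\frac1h\int_\Omega\big|h\nabla w-(\nabla f-2X-hB)w\big|^2
+\int_\Omega\Big(\frac{4G}{h}+W-h|B|^2\Big)w^2\\
&+\int_{\partial\Omega}\big(h(\beta-B\cdot n)-2X\cdot n\big)w^2 .
\end{aligned}\tag{1}
$$

*Proof.* Let $A=h\nabla w-w\nabla f$ and $Y=2X+hB$. Expanding the square gives

$$
|A|^2=|A+Yw|^2+Y\cdot(2\nabla f-Y)\,w^2-hY\cdot\nabla(w^2),
$$

and $Y\cdot(2\nabla f-Y)=4G+2hB\cdot(\nabla f-2X)-h^2|B|^2$. Divide by $h$, integrate, and integrate the last term by parts. ∎

Fields with $G\ge0$ will give lower bounds, by dropping the square in (1). Gradient fields with $G\le0$ will give upper bounds, by making the square vanish. The next lemma supplies fields of both kinds.

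**Lemma 2.** *Let $p\in\Sigma$. If $p\in\Sigma_2$, assume that $n(p)$ is an eigenvector of $\nabla^2f(p)$. For each $\varepsilon\in\mathbb R$ there is a smooth function $S_\varepsilon$ near $p$ such that $X=\nabla S_\varepsilon$ satisfies*

$$
X(p)=0,\qquad \operatorname{div}X(p)=\sum_i\kappa_i^++N\varepsilon,\qquad X\cdot n=0\ \text{ on }\partial\Omega\text{ near }p, \tag{2}
$$

*and the following hold.*

(a) *If $\varepsilon>0$, then $G\le0$ near $p$, and $f-2S_\varepsilon$ has a strict local maximum at $p$ relative to $\bar\Omega$.*

(b) *If $\nabla f(p)=0$ and $-\min_i|\kappa_i|<\varepsilon<0$, then $G\geq0$ near $p$.*

*Proof.* **Coordinates.** Take $p=0$, and take the axes $e_i$ along eigenvectors for the $\kappa_i$, with $e_N=-n(p)$ if $p\in\partial\Omega$. If $p\in\Omega$, let $z=x$. If $p\in\partial\Omega$, use the usual boundary coordinates

$$z_i=\pi(x)\cdot e_i\quad(i<N),\qquad z_N=\operatorname{dist}(x,\partial\Omega),$$

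where $\pi(x)$ is the boundary point nearest to $x$. In both cases $z=x+O(|x|^2)$ is smooth, and $g_{ij}=\nabla z_i\cdot\nabla z_j$ satisfies

$$
g_{ij}=\delta_{ij}+O(|z|),\qquad g_{iN}=\delta_{iN}. \tag{3}
$$

In the boundary case, the second relation holds because $\pi$ is constant along normal lines and $|\nabla z_N|=1$. Define

$$
S_\varepsilon=\frac12\sum_i s_iz_i^2,\qquad s_i=\kappa_i^++\varepsilon .
$$

The first two claims in (2) are immediate. On $\partial\Omega$ we have $z_N=0$ and $n=-\nabla z_N$, so $\partial_n(z_i^2)=-2z_ig_{iN}=0$ for every $i$. This proves the third claim.

**Taylor expansion.** Let $b=|\nabla f(p)|$ and $\rho=|z|^2+bz_N$. Note that $bz_N\ge0$ in all cases. Regard $f$ as a function of $z$, and write $\partial_i=\partial/\partial z_i$. The gradient of $f$ at $0$ is $-be_N$.

If $b=0$, the Hessian of $f$ at $0$ is $\operatorname{diag}(\kappa_1,\dots,\kappa_N)$. If $b>0$, it differs from this matrix only in the last row and column, because $\{z_N=0\}$ is the boundary. Those entries contribute $O(|z|z_N)=o(bz_N)$ to the two formulas below. So in both cases, as $z\to0$,

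$$
f=f(p)-bz_N+\frac12\sum_i\kappa_iz_i^2+o(\rho),\qquad
z_i\partial_if=-\delta_{iN}\,bz_N+\kappa_iz_i^2+o(\rho). \tag{4}
$$

Since $\kappa_i-2\kappa_i^+=-|\kappa_i|$, the first formula gives

$$
f-2S_\varepsilon=f(p)-bz_N-\frac12\sum_i(|\kappa_i|+2\varepsilon)z_i^2+o(\rho). \tag{5}
$$

Next, $G=\sum_{i,j}g_{ij}\,s_iz_i\,(\partial_jf-s_jz_j)$. Replacing $g_{ij}$ by $\delta_{ij}$ costs $O(|z|^3)$, by (3) and because $\partial_jf=O(|z|)$ for $j<N$. We have $s_i(\kappa_i-s_i)=-\varepsilon(|\kappa_i|+\varepsilon)$. Also $s_Nb=\varepsilon b$, because $\kappa_N=0$ when $b>0$. The second formula in (4) therefore gives

$$
G=-\varepsilon\Big(bz_N+\sum_i(|\kappa_i|+\varepsilon)z_i^2\Big)+o(\rho). \tag{6}
$$

Under the assumptions of either (a) or (b), the bracket in (6) is at least a positive multiple of $\rho$. Hence $\varepsilon G\le0$ near $p$. For $\varepsilon>0$, (5) gives the strict maximum. ∎

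## 3. Proof of Theorem 1

For a given $p\in\bar\Omega$, write $b=|\nabla f(p)|$ and set

$$
B_\varepsilon=(\beta(p)+\varepsilon)\,n(p)\ \text{ if }p\in\partial\Omega,\qquad B_\varepsilon=0\ \text{ if }p\in\Omega .
$$

For $\varepsilon>0$, continuity gives

$$
B_{-\varepsilon}\cdot n\le\beta\le B_\varepsilon\cdot n\quad\text{on }\partial\Omega\text{ near }p. \tag{7}
$$

Balls around interior points are always taken inside $\Omega$, so conditions on $\partial\Omega$ are then void.

### 3.1. Upper bound

Let $p\in\Sigma$ and $L>\Lambda(p)$. Take $X=\nabla S_\varepsilon$ and $B=B_\varepsilon$. By (2),

$$W(p)=\Lambda(p)+2(N+b)\varepsilon .$$

Fix $\varepsilon>0$ so that $W(p)<L$, and put $\Phi=f-f(p)-2S_\varepsilon$, so that $\Phi(p)=0$. By Lemma 2(a), there is a ball $U$ around $p$ in which (2) and (7) hold, $G\le0$, $W\le L$, and $\Phi<0$ except at $p$.

Choose $\chi\in C_c^\infty(U)$ equal to $1$ near $p$, and let

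$$
w=\chi\,e^{\Phi/h-B\cdot x}.
$$

Then $h\nabla w-(\nabla f-2X-hB)w=h\,e^{\Phi/h-B\cdot x}\,\nabla\chi$. The boundary integral in (1) is nonpositive, so

$$
Q_h(w)\le h\int_\Omega|\nabla\chi|^2e^{2\Phi/h-2B\cdot x}+L\|w\|^2 .
$$

On $\bar\Omega\cap\operatorname{supp}\nabla\chi$ we have $\Phi\le-c$ for some $c>0$. So the integral is $O(e^{-2c/h})$. Near $p$ we have $\Phi\ge-c/2$, so $\|w\|^2\ge c'e^{-c/h}$ with $c'>0$ independent of $h$. Therefore

$$
\limsup_{h\to0}\frac{Q_h(w)}{\|w\|^2}\le L. \tag{8}
$$

This proves $\limsup_{h\to0}\lambda(h)\le\inf_\Sigma\Lambda$.

### 3.2. Lower bound

Fix a real number $L<\inf_\Sigma\Lambda$.

**Claim.** *Each $p\in\bar\Omega$ is the centre of a ball $U$ such that, for all small $h$, we have $Q_h(w)\ge L\|w\|^2$ for all $w$ supported in $U$.*

Take $B=B_{-\varepsilon}$ with $\varepsilon>0$ small. By (1) and (7), it suffices to find a field $X$, with $X\cdot n\le0$ on $\partial\Omega$ near $p$, such that

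$$
\text{either}\quad G(p)>0,\qquad\text{or}\quad G\ge0\text{ near }p\ \text{ and }\ W(p)>L .
$$

Indeed, either condition gives $4G/h+W-h|B|^2\ge L$ in a fixed neighbourhood of $p$ for all small $h$.

*Case 1: $p\notin\Sigma$.* Let $\nu=\nabla f(p)/b$, and let $t>0$. If $p\in\Omega$, take the constant field $X=t\nu$. If $p\in\partial\Omega$, then $\nu\cdot n(p)<1$, and we take $X=t(\nu-n(p))$, which has $X\cdot n(p)<0$. In both cases $X\cdot\nabla f(p)$ is a positive multiple of $t$, while $|X|^2=O(t^2)$. So $G(p)>0$ for small $t$.

*Case 2: $p\in\Sigma_1\cup\Sigma_3$, or $p\in\Sigma_2$ with $\kappa_N\le0$.* Let $I=\{i:\kappa_i>0\}$. Apply the Gram–Schmidt process to the fields $\nabla z_i$, $i\in I$, from Lemma 2. This gives smooth orthonormal fields $E_i$ with $E_i(p)=e_i$. If $p\in\partial\Omega$, then $N\notin I$, so the $E_i$ are tangent to $\partial\Omega$ by (3). Writing $E_if=E_i\cdot\nabla f$, take

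$$
X=\sum_{i\in I}(E_if)\,E_i .
$$

Then $X\cdot n=0$ on $\partial\Omega$. Since $X$ is an orthogonal projection of $\nabla f$, we have $G\equiv0$. Since $E_if(p)=0$, we have $X(p)=0$ and

$$\operatorname{div}X(p)=\sum_{i\in I}E_i(E_if)(p)=\sum_{i\in I}\kappa_i .$$

The last equality is the definition of the Hessian of $f$, or of $f|_{\partial\Omega}$, at a critical point. Thus $W(p)=\Lambda(p)-2b\varepsilon>L$ for small $\varepsilon$.

*Case 3: $p\in\Sigma_2$ with $\kappa_N>0$.* By hypothesis no $\kappa_i$ vanishes. Take $X=\nabla S_{-\varepsilon}$. For small $\varepsilon$, Lemma 2 gives $X\cdot n=0$, $G\ge0$ near $p$, and $W(p)=\Lambda(p)-2N\varepsilon>L$.

This proves the Claim.

Cover $\bar\Omega$ by finitely many of these balls $U_j$. Choose $\chi_j\in C_c^\infty(U_j)$, independent of $h$, with $\sum_j\chi_j^2=1$ on $\bar\Omega$. Since $\sum_j\chi_j\nabla\chi_j=0$, expanding the squares gives the IMS formula

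$$
Q_h(w)=\sum_jQ_h(\chi_jw)-h\int_\Omega\sum_j|\nabla\chi_j|^2\,w^2 .
$$

By the Claim, $Q_h(w)\ge(L-Ch)\|w\|^2$ for all $w\in H^1(\Omega)$ and all small $h$. Hence $\liminf_{h\to0}\lambda(h)\ge\inf_\Sigma\Lambda$.

### 3.3. The infimum is a minimum

The formula defining $\Lambda$ on $\Sigma_1\cup\Sigma_2$ is continuous on that compact set. The formula defining it on $\Sigma_3$ is continuous on the compact set $\overline{\Sigma_3}\subset\Sigma_2\cup\Sigma_3$.

A point $p\in\Sigma_2\cap\overline{\Sigma_3}$ is a non-isolated, hence degenerate, critical point of $f|_{\partial\Omega}$. The Hessian of $f|_{\partial\Omega}$ at $p$ has eigenvalues $\kappa_1,\dots,\kappa_{N-1}$, so $\det\nabla^2f(p)=0$. The hypothesis then forces $\kappa_N^+=0$, and the two formulas agree at $p$. So $\Lambda$ is continuous on $\Sigma$ and attains its infimum. ∎

## 4. Proof of Theorem 2

**Lower bound.** For $w\in H_0^1(\Omega)$ the boundary integral in (1) vanishes, so no condition on $X\cdot n$ or $B\cdot n$ is needed. Fix a real $L<\min_{\Sigma_1\cup\Sigma_2}\Lambda$. Repeat Section 3.2 with $B=0$, treating every point of $\bar\Omega$ as an interior point:

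- where $\nabla f(p)\ne0$, take $X=t\nu$;
- where $\nabla f(p)=0$, take $X=\sum_{\kappa_i>0}(e_i\cdot\nabla f)e_i$, with $e_i$ constant orthonormal eigenvectors of $\nabla^2f(p)$.

This gives $\liminf_{h\to0}\lambda^{\rm Dir}(h)\ge L$. If $\Sigma_1\cup\Sigma_2$ is empty, $L$ is arbitrary and we are done.

**Upper bound.** For $p\in\Sigma_1$, the test function in (8) already lies in $H_0^1(\Omega)$.

Let $p\in\Sigma_2$, $H=\nabla^2f(p)$ and $L>\Lambda(p)$. Apply (8) at the centre of the unit ball, with the function $\frac12x\cdot Hx$ in place of $f$ and the constant $V(p)$ in place of $V$. Fix one small $h$, substitute $x=\sqrt h\,y$ and normalize. We obtain $u\in C_c^\infty(\mathbb R^N)$ with

$$
\int u^2=1,\qquad V(p)+\int|\nabla u-u\,Hy|^2\,dy<L. \tag{9}
$$

Translating $u$ along $\ker H$ preserves (9). By hypothesis, we may therefore assume that $\operatorname{supp}u\subset\{y\cdot n(p)<0\}$.

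Now keep $u$ fixed and let $h\to0$. The function $w(x)=h^{-N/4}u\big((x-p)/\sqrt h\big)$ has norm $1$, and for small $h$ it has compact support in $\Omega$. Moreover,

$$
Q_h(w)=\int\Big(\big|\nabla u-u\,h^{-1/2}\nabla f(p+\sqrt h\,y)\big|^2+V(p+\sqrt h\,y)\,u^2\Big)dy .
$$

Since $h^{-1/2}\nabla f(p+\sqrt h\,y)\to Hy$ uniformly on $\operatorname{supp}u$, (9) gives $\limsup_{h\to0}\lambda^{\rm Dir}(h)\le L$. ∎

## 5. Large diffusion

The remaining main result of [PZZ], Theorem 1.5, is independent of the above. Its three cases follow from one expansion. Let

$$
q(w)=\int_\Omega|\nabla w|^2+\int_{\partial\Omega}\beta w^2,\qquad
r(w)=\int_\Omega\big(Vw^2-2w\,\nabla f\cdot\nabla w\big).
$$

Let $\mu_1=\min_{\|w\|=1}q(w)$ be the principal Robin eigenvalue of $-\Delta$, and let $\phi_0$ be the unique nonnegative minimizer.

**Theorem 3.** *As $h\to\infty$,*

$$\lambda(h)=h\mu_1+r(\phi_0)+o(1).$$

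*Thus $\lambda(h)$ tends to $+\infty$, $-\infty$ or $r(\phi_0)$ according as $\mu_1>0$, $\mu_1<0$ or $\mu_1=0$. If $\beta\equiv0$, then $\mu_1=0$. If $\beta\not\equiv0$, then $\mu_1>0$ when $\beta\ge0$, and $\mu_1<0$ when $\int_{\partial\Omega}\beta\le0$.*

The statement in [PZZ] has a misprint: its drift term omits the factor $\phi_0$, which is present in the computation there.

*Proof.* We have $Q_h(w)=hq(w)+r(w)+h^{-1}\|w\nabla f\|^2$. Let $w_h\ge0$ minimize $Q_h$ with $\|w_h\|=1$. Using $\phi_0$ as a test function gives

$$
h\big(q(w_h)-\mu_1\big)+r(w_h)\le\lambda(h)-h\mu_1\le r(\phi_0)+C/h. \tag{10}
$$

Hence $0\le q(w_h)-\mu_1\le C(1+\|\nabla w_h\|)/h$ for $h\geq1$. The trace inequality $\int_{\partial\Omega}w^2\le\delta\|\nabla w\|^2+C_\delta\|w\|^2$, valid for every $\delta>0$, gives $q(w_h)\ge\frac12\|\nabla w_h\|^2-C$. So $w_h$ is bounded in $H^1$, and $q(w_h)\to\mu_1$.

The maps from $H^1(\Omega)$ to $L^2(\Omega)$ and $L^2(\partial\Omega)$ are compact. Every weak limit point of $w_h$ is therefore a nonnegative normalized minimizer of $q$, and so equals $\phi_0$. Thus $r(w_h)\to r(\phi_0)$, and (10) gives the expansion.

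The case $\beta\equiv0$ is clear. If $\beta\ge0$, then $\mu_1\ge0$, and equality forces $\phi_0$ to be constant and $\beta\equiv0$. If $\int_{\partial\Omega}\beta\le0$, then $\mu_1\le q(1)/|\Omega|\le0$. In that case $\mu_1=0$ would make a constant a minimizer. Its Euler–Lagrange equation is $\int_{\partial\Omega}\beta v=0$ for all $v\in H^1(\Omega)$, which forces $\beta\equiv0$. ∎
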